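\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem*{Theo}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Defi}{Definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Not}[Theorem]{Notation}
\newtheorem{Rem}[Theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{A direct proof of the classification of quantum homogeneous spaces for quantum $\SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
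\maketitle

\begin{abstract}
\noindent De Commer and Yamashita classified the ergodic actions of $\SU_q(2)$, up to equivariant Morita equivalence, by fair and balanced weighted graphs. We prove their theorem, for all $0<|q|\leq 1$, without Tannaka--Kre\u{\i}n duality, module categories or the Temperley--Lieb category. The action belonging to a graph is constructed by taking successive orthogonal complements in finite-dimensional Hilbert spaces. Its uniqueness follows by averaging over the quantum group.
\end{abstract}

\noindent\emph{Mathematics subject classification}: 46L67; 20G42; 46L08

\section*{Introduction}

This paper concerns the ergodic actions of Woronowicz's quantum group $\SU_q(2)$~\cite{Wor} on unital C$^*$-algebras, also known as its \emph{quantum homogeneous spaces}. We give a short proof of their classification, a theorem of K.~De~Commer and M.~Yamashita~\cite{DCY2}.

At $q=1$ the list is due to A.~Wassermann~\cite{Was}, and each entry comes from a closed subgroup of $\SU(2)$. Deformation produces many more examples, such as the spheres of P.~Podle\'s~\cite{Pod1}, the coideals studied by R.~Tomatsu~\cite{Tom}, and the actions of large multiplicity found by J.~Bichon, A.~De~Rijdt and S.~Vaes~\cite{BDV}. Building on algebraic work of P.~Etingof and V.~Ostrik~\cite{EO}, De~Commer and Yamashita accounted for all possibilities by means of the following notion.

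\begin{Defi}
Consider a graph $\Gamma$ with countable sets $\Gamma^{(0)}\neq\emptyset$ of vertices and $\Gamma^{(1)}$ of oriented edges, source and target maps $s,t$, and a \emph{cost} $W\colon\Gamma^{(1)}\to(0,\infty)$. Loops and parallel edges may occur. Given a real number $T\neq0$, one calls $\Gamma$ a \emph{fair and balanced $T$-graph} if
\begin{enumerate}
\item $\sum_{s(e)=v}W(e)=|T|$ for every vertex $v$;
\item some involution $e\mapsto\bar e$ of $\Gamma^{(1)}$ satisfies $s(\bar e)=t(e)$ and $W(e)W(\bar e)=1$;
\item when $T>0$, every vertex carries an even number of loops.
\end{enumerate}
Isomorphisms are only required to respect $s$, $t$ and $W$.
\end{Defi}

\begin{Theo}[{\cite[Theorem~2.4]{DCY2}}; Theorem~\ref{ThmMain} below]
Let $0<|q|\leq1$. There is a bijection between equivariant Morita equivalence classes of quantum homogeneous spaces for $\SU_q(2)$ and isomorphism classes of connected fair and balanced $(q+q^{-1})$-graphs.
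\end{Theo}

The original proof has three stages. The duality theory of~\cite{DCY1} turns quantum homogeneous spaces into module C$^*$-categories, and these into tensor functors with values in bigraded Hilbert spaces. The universal property of the Temperley--Lieb category then reduces such a functor to a family of anti-linear maps. Finally, these maps are brought into normal form. The last stage is linear algebra, and the depth of the argument lies in the first two. The module categories in question have since been revisited from several angles~\cite{CHPS,FH,Chen}, but one still needs a duality theorem to pass from them to actions.

Here we keep the linear algebra and do without the first two stages. We attach four relations to a graph and proceed as in the theory of graph C$^*$-algebras. The main issue is to show that the relations have a non-zero solution in a C$^*$-algebra. This comes down to the computation~\eqref{EqKey}, which allows one to solve them on a graded Hilbert space, one degree at a time, with $|q|$ replaced in degree $n$ by a number $r_n$. Since $r_n\to|q|$, the relations hold modulo compact operators. The only results we import are the basic representation theory of $\SU_q(2)$, the density of spectral subspaces, and the elementary constructions with equivariant Hilbert modules.

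Several ingredients have a history. The relations are those of~\cite[Section~5]{DCY2}, where they are derived after the algebra has been obtained from duality. For a graph with one vertex they appear in~\cite{BDV}. In that case E.~Habbestad and S.~Neshveyev~\cite{HN} realized them modulo compact operators on a Fock space built from Jones--Wenzl projections, and this is the closest precedent for our existence proof. We replace those projections by a step modelled on the reflection functors of~\cite{BGP}, in the Hilbert space form of S.~Kruglyak and A.~Roiter~\cite{KR}. The numbers $r_n$ are the coefficients in Wenzl's recursion~\cite{Wen}, and our dimension count is the one known for preprojective algebras~\cite{MOV}. The uniqueness argument imitates the gauge-invariant uniqueness theorem~\cite{Rae}. The idea of assembling all irreducible equivariant modules into one algebra comes from~\cite{DCY1} and~\cite[Section~9]{DC}.

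The \emph{first section} fixes notation and states the standard facts we use. The \emph{second section} constructs an action from a graph, and the \emph{third section} extracts a graph from an action. The \emph{fourth section} shows that the two procedures are mutually inverse.

\section{Preliminaries}

Fix a real number $q$ with $0<|q|\leq1$, and put
\[
G=\SU_q(2),\qquad r=|q|,\qquad \eps=-\sgn(q),\qquad d=r+r^{-1}.
\]
For a matrix $x$ over a $^*$-algebra, $\bar x$ is obtained by taking the adjoint of each entry, and $x^*$ is the transpose of $\bar x$. Tensor products of C$^*$-algebras are minimal, and inner products are linear in the second variable.

\subsection{The quantum group}

The reduced C$^*$-algebra $C(G)$ is generated by the entries of a unitary $2\times2$ matrix $u$ with
\begin{equation}\label{EqU}
\bar uF=Fu,\qquad F=\begin{pmatrix}0&r^{1/2}\\ \eps r^{-1/2}&0\end{pmatrix}.
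\end{equation}
It has the coproduct $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$ and a faithful Haar state $h$. Let $u^{\otimes n}$ be the unitary matrix with entries $u_{i_1j_1}\cdots u_{i_nj_n}$. This is a representation of $G$ on $V^{\otimes n}$, where $V=\C^2$ has the basis $\xi_1,\xi_2$. Applying $h$ entrywise gives the projection $h(u^{\otimes n})$ onto the invariant vectors.

Finite-dimensional unitary representations of $G$ are completely reducible. The irreducible ones form a sequence $u_0=1$, $u_{1/2}=u$, $u_1,\ldots$, with $\dim u_{n/2}=n+1$ and $u\otimes u_{n/2}\cong u_{(n-1)/2}\oplus u_{(n+1)/2}$ for $n\geq1$; see~\cite{Wor,NT}. Thus $u_{n/2}$ occurs in $u^{\otimes n}$ and in no lower tensor power.

Taking adjoints in~\eqref{EqU} gives $uF^tu^t=F^t$, which says that the vector
\[
R=\sum_{i,j}F_{ij}\,\xi_j\otimes\xi_i=\eps r^{-1/2}\,\xi_1\otimes\xi_2+r^{1/2}\,\xi_2\otimes\xi_1
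\]
is invariant.

\begin{Lem}\label{LemInv}
For $n\geq1$, every invariant vector of $V^{\otimes n}$ lies in
\[
N_n=\sum_{k=0}^{n-2}V^{\otimes k}\otimes R\otimes V^{\otimes(n-k-2)}\qquad(N_1=0).
\]
\end{Lem}

\begin{proof}
The subrepresentation $N_n$ is a sum of copies of $u^{\otimes(n-2)}$, so $u_{n/2}$ occurs in $V^{\otimes n}/N_n$. This quotient is spanned by the $n+1$ vectors $\xi_1^{\otimes k}\otimes\xi_2^{\otimes(n-k)}$. Hence it is isomorphic to $u_{n/2}$, which has no non-zero invariant vector.
\end{proof}

\subsection{Actions}\label{SecAct}

A \emph{$G$-algebra} is a C$^*$-algebra $B$ with an injective $^*$-homomorphism $\alpha\colon B\to B\otimes C(G)$ such that $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$ and $\alpha(B)(1\otimes C(G))$ has dense span in $B\otimes C(G)$. The map $E=(\id\otimes h)\alpha$ is a faithful conditional expectation onto the algebra $B^G$ of invariant elements. A \emph{quantum homogeneous space} is a unital $G$-algebra $A\neq0$ with $A^G=\C1$.

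We multiply matrices over $B$ with matrices over $C(G)$ by placing their entries in the two legs of $B\otimes C(G)$. A row $x\in M_{1,2^n}(B)$ has \emph{type $n$} if $\alpha(x)=xu^{\otimes n}$. Rows of type $1$ are called \emph{doublets}. By a theorem of Podle\'s, $B$ is the closed span of the equivariant images of the irreducible representations of $G$; see~\cite{Pod2} or~\cite[Section~3]{DC}. Since each of these representations is a summand of some $u^{\otimes n}$,
\begin{equation}\label{EqDense}
\text{the entries of the rows of types $0,1,2,\ldots$ span a dense subspace of $B$.}
\end{equation}

We use three operations on rows. If $x$ and $y$ have the same type, then $xy^*\in B^G$, because $u^{\otimes n}$ is unitary. If they have types $m$ and $n$, the row $x\odot y$ with entries $x_iy_j$ has type $m+n$. For any row of length two, we put
\[
x^\sharp=\bar xF=(\eps r^{-1/2}x_2^*,\ r^{1/2}x_1^*).
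\]
From the definitions and~\eqref{EqU},
\begin{equation}\label{EqSharp}
x^{\sharp\sharp}=\eps x,\qquad (xu)^\sharp=x^\sharp u,\qquad (x\odot y)R=x(y^\sharp)^*.
\end{equation}
In particular, $\sharp$ takes doublets to doublets.

A C$^*$-subalgebra generated by invariant elements and by the entries of some doublets is again a $G$-algebra. Indeed, on the $^*$-algebra they generate, $\alpha$ is a counital coaction of the Hopf $^*$-algebra generated by the $u_{ij}$. If $\kappa$ is the antipode, the density condition follows from $b\otimes1=\alpha(b_{(0)})(1\otimes\kappa(b_{(1)}))$.

\subsection{Equivariant Hilbert modules}

Let $A$ be a quantum homogeneous space. An \emph{equivariant module} is a right Hilbert $A$-module $\cE$ with a coassociative linear map $\alpha\colon\cE\to\cE\otimes C(G)$ such that
\[
\alpha(\eta a)=\alpha(\eta)\alpha(a),\qquad \langle\alpha(\eta),\alpha(\zeta)\rangle=\alpha(\langle\eta,\zeta\rangle),
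\]
and such that $\alpha(\cE)(1\otimes C(G))$ and $(1\otimes C(G))\alpha(\cE)$ have dense span. We need the following constructions; see~\cite{BS} or~\cite[Section~3]{DCY1}.

The compact operators $\cK(\cE)$ form a $G$-algebra, with action determined by $\alpha(T\eta)=\alpha(T)\alpha(\eta)$. Its invariant elements are the equivariant compact operators. Direct sums of equivariant modules and ranges of equivariant projections are equivariant modules. So is the module $u\otimes\cE$ of columns $\eta\in\cE^2$, with coaction $\eta\mapsto u\,\alpha(\eta)$. It follows from these formulas that a row of two compact operators $\cE\to\cE'$ is an equivariant map $u\otimes\cE\to\cE'$ exactly when it is a doublet in $\cK(\cE\oplus\cE')$. Likewise, $T\in M_2(\cK(\cE))$ is equivariant on $u\otimes\cE$ exactly when $\alpha(T)=u^*Tu$.

A non-zero equivariant module is \emph{irreducible} if its only equivariant adjointable operators are the scalars. As in~\cite{DCY1}, a quantum homogeneous space is \emph{equivariantly Morita equivalent} to $A$ if it is equivariantly isomorphic to $\cK(\cE)$ for some irreducible $\cE$.

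\section{The action associated with a graph}

In this section $\Gamma$ is a fair and balanced $(q+q^{-1})$-graph. Every edge has $W(e)=W(\bar e)^{-1}\geq d^{-1}$, so at most $d^2$ edges leave any vertex.

\subsection{Generators and relations}

\begin{Def}
A \emph{marking} of $\Gamma$ is an involution $e\mapsto\bar e$ as in the Introduction, together with real numbers $c_e$ such that
\[
c_e^2=W(e),\qquad c_ec_{\bar e}=\eps.
\]
When $q<0$, we also require that all $c_e$ be positive and that all loops of cost $1$ be fixed by the involution.
\end{Def}

Markings exist. Start with any involution as in the Introduction. It preserves the set of loops of cost $1$ at each vertex and pairs off all other edges. If $q<0$, redefine it to be the identity on these sets, and put $c_e=W(e)^{1/2}$. If $q>0$, these sets have even size, so we can make the involution free and give $c_e$ and $c_{\bar e}$ opposite signs. We fix a marking for the rest of the section.

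\begin{Def}
A \emph{$\Gamma$-family} in a $G$-algebra $B$ consists of non-zero, mutually orthogonal, invariant projections $p_v$ for $v\in\Gamma^{(0)}$, and doublets $z_e$ for $e\in\Gamma^{(1)}$, such that
\begin{align}
z_e&=p_{t(e)}z_ep_{s(e)},\tag{R1}\label{R1}\\
z_ez_f^*&=\delta_{e,f}\,p_{t(e)},\tag{R2}\label{R2}\\
\textstyle\sum_{s(e)=v}z_e^*z_e&=p_v1_2,\tag{R3}\label{R3}\\
z_e^\sharp&=c_ez_{\bar e}.\tag{R4}\label{R4}
\end{align}
The family \emph{generates} $B$ if the $p_v$ and the entries of the $z_e$ generate $B$ as a C$^*$-algebra.
\end{Def}

\begin{Prop}\label{PropUnique}
Let $B$ be generated by a $\Gamma$-family $(p_v,z_e)$.
\begin{enumerate}
\item The algebra $B^G$ is the closed span of the $p_v$.
\item If $B'$ is generated by a $\Gamma$-family $(p'_v,z'_e)$, there is an equivariant isomorphism $B\to B'$ with $p_v\mapsto p_v'$ and $z_e\mapsto z_e'$.
\end{enumerate}
\end{Prop}

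\begin{proof}
Let $\cB_n$ be the span of the $p_v$ and of the non-empty products of at most $n$ entries of the $z_e$. By~\eqref{R1} and~\eqref{R4}, $\bigcup_n\cB_n$ is a dense $^*$-subalgebra. Take $x=z_{e_1}\odot\cdots\odot z_{e_n}$ with $n\geq1$. Then $E(x)=x\,h(u^{\otimes n})$, so by Lemma~\ref{LemInv} the entries of $E(x)$ have the form $x\xi$ with $\xi\in N_n$. Such elements lie in $\cB_{n-1}$, because
\[
(z_e\odot z_f)R=z_e(z_f^\sharp)^*=c_f\,\delta_{e,\bar f}\,p_{t(e)}.
\]
As $E^2=E$, we get $E(\cB_n)\subseteq E(\cB_{n-1})\subseteq\cdots\subseteq\cB_0$. This proves the first assertion.

For the second, let $C\subseteq B\oplus B'$ be generated by the $\Gamma$-family $(p_v\oplus p_v',z_e\oplus z_e')$. The projection $\pi\colon C\to B$ is equivariant and surjective, and by the first assertion it is injective on $C^G$. If $\pi(x)=0$, then $\pi(E(x^*x))=0$, so $E(x^*x)=0$ and $x=0$. Thus $\pi$ is an isomorphism, and the same holds for $C\to B'$.
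\end{proof}

\subsection{Existence}

If we write $z_e=(a_e,b_e)$, then the relations~\eqref{R4} are equivalent to
\begin{equation}\label{EqAB}
b_e=\eps r^{1/2}c_e\,a_{\bar e}^*\qquad(e\in\Gamma^{(1)}).
\end{equation}
Define
\[
r_0=0,\qquad r_{n+1}=(d-r_n)^{-1}.
\]
The map $\lambda\mapsto(d-\lambda)^{-1}$ is increasing on $[0,r]$, sends this interval into itself, and has $r$ as its only fixed point there. Hence $r_n$ increases to $r$.

\begin{Lem}\label{LemRec}
Let $K_0(v)$, $v\in\Gamma^{(0)}$, be finite-dimensional Hilbert spaces, and put $K_{-1}(v)=0$ and $a_{e,-1}=0$. For $n\geq0$ there are finite-dimensional Hilbert spaces $K_{n+1}(v)$ and operators
\[
a_{e,n}\colon K_{n+1}(s(e))\to K_n(t(e)),\qquad b_{e,n}\colon K_{n-1}(s(e))\to K_n(t(e))
\]
such that
\begin{equation}\label{EqABn}
b_{e,n}=\eps r_n^{1/2}c_e\,a_{\bar e,n-1}^*
\end{equation}
and such that, for each $v$, the two-column matrix
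\begin{equation}\label{EqUnitary}
\begin{pmatrix}a_{e,n}&b_{e,n}\end{pmatrix}_{s(e)=v}\colon\ K_{n+1}(v)\oplus K_{n-1}(v)\longrightarrow\bigoplus_{s(e)=v}K_n(t(e))
\end{equation}
is unitary. If $K_0(v)=\C$ for all $v$, then $K_n(v)\neq0$ for all $v$ and all $n\geq0$.
\end{Lem}

\begin{proof}
At stage $n$, define $b_{e,n}$ by~\eqref{EqABn}. Provided that the second column of~\eqref{EqUnitary} is an isometry, we complete the stage by taking for $K_{n+1}(v)$ the orthogonal complement of its range, and for the first column the inclusion map. For $n=0$ there is nothing to check. Suppose that stages $0,\ldots,n$ are complete. Then on $K_n(v)$, with all sums taken over $s(e)=v$,
\begin{equation}\label{EqKey}
\begin{split}
\sum b_{e,n+1}^*b_{e,n+1}&=r_{n+1}\sum W(e)\,a_{\bar e,n}a_{\bar e,n}^*\\
&=r_{n+1}\sum W(e)\bigl(1-b_{\bar e,n}b_{\bar e,n}^*\bigr)\\
&=r_{n+1}\Bigl(d-r_n\sum a_{e,n-1}^*a_{e,n-1}\Bigr)\\
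&=r_{n+1}(d-r_n)=1.
\end{split}
\end{equation}
The second line uses unitarity at stage $n$. The third uses~\eqref{EqABn} together with $\sum W(e)=d$ and $W(e)W(\bar e)=1$. The fourth uses unitarity at stage $n-1$, or $r_0=0$ if $n=0$. So the construction continues.

For the last assertion, let $M$ be the adjacency matrix of $\Gamma$. It is symmetric, with finitely many non-zero entries in each row. By~\eqref{EqUnitary}, the dimensions $k_n(v)=\dim K_n(v)$ satisfy $k_{n+1}=Mk_n-k_{n-1}$. Hence $k_n=P_nk_0$, where $P_n$ is a polynomial in $M$ that does not depend on $k_0$. Also by~\eqref{EqUnitary}, $k_{n-1}\neq0$ implies $k_n\neq0$. Applying this with $k_0=\delta_v$ shows that the $v$-th column of $P_n$ is non-negative and non-zero. Since $P_n$ is symmetric, its $v$-th row has positive sum. This sum is $k_n(v)$ when $k_0$ is constantly $1$.
\end{proof}

\begin{Prop}\label{PropExist}
There is a $G$-algebra generated by a $\Gamma$-family.
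\end{Prop}

\begin{proof}
Apply Lemma~\ref{LemRec} with $K_0(v)=\C$ for all $v$. On $K=\bigoplus_{n,v}K_n(v)$, consider the contractions $a_e=\bigoplus_na_{e,n}$ and $b_e=\bigoplus_nb_{e,n}$, extended by zero, and the projections $p_v$ onto $\bigoplus_nK_n(v)$. Put $z_e=(a_e,b_e)$.

Relation~\eqref{R1} is clear. Unitarity of~\eqref{EqUnitary} gives~\eqref{R2}. It also gives~\eqref{R3}, except that $\sum_{s(e)=v}a_e^*a_e$ differs from $p_v$ by the rank one projection onto $K_0(v)$. By~\eqref{EqABn}, the difference of the two sides of~\eqref{EqAB} is a direct sum of finite rank operators whose norms tend to $0$, so it is compact. Thus all four relations hold in the Calkin algebra $\mathcal Q$ of $K$. Each $p_v$ has infinite rank, so it is non-zero in $\mathcal Q$.

Now give $\mathcal Q\otimes C(G)$ the action $\id\otimes\Delta$. The projections $p_v\otimes1$ are invariant and the rows $z_eu$ are doublets. They still satisfy the relations, since $u$ is unitary and $(z_eu)^\sharp=z_e^\sharp u$. The C$^*$-subalgebra they generate is a $G$-algebra by Section~\ref{SecAct}.
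\end{proof}

\section{The graph of a quantum homogeneous space}

Let $A$ be a quantum homogeneous space. If $\cE$ is an irreducible equivariant module, then $\cK(\cE)$ contains a non-zero invariant element, because $E$ is faithful. This element is a scalar. So $\cK(\cE)$ is unital and $\cE$ is finitely generated. In particular, the isomorphism classes of irreducible modules form a set $J$. It has a distinguished element $o$, the class of $A$ itself.

\begin{Not}
Choose representatives $\cE_v$ for $v\in J$, with $\cE_o=A$. Put
\[
B_A=\cK\Bigl(\bigoplus_{v\in J}\cE_v\Bigr),
\]
and let $p_v\in B_A$ be the projection onto $\cE_v$. Let $H_{vw}$ be the space of doublets with entries in $p_wB_Ap_v$, and let $S_{vw}\colon H_{vw}\to H_{wv}$ be the anti-linear bijection $x\mapsto x^\sharp$.
\end{Not}

A non-zero equivariant map $T$ between irreducible modules is a multiple of a unitary, as $T^*T$ and $TT^*$ are scalars. Therefore
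\begin{equation}\label{EqSchur}
p_vB_A^Gp_v=\C p_v,\qquad p_wB_A^Gp_v=0\quad(v\neq w).
\end{equation}
Thus $xy^*=\langle y,x\rangle p_w$ defines an inner product on $H_{vw}$. Write $H_v=\bigoplus_wH_{vw}$ for the algebraic orthogonal sum. Orthonormal families in $H_v$ will always consist of vectors from the individual summands.

The finiteness in the next lemma is a special case of Boca's theorem~\cite{Boc}. We prove it directly, by an estimate of Pimsner--Popa type~\cite{PP}.

\begin{Lem}\label{LemBasis}
The space $H_v$ is finite-dimensional. An orthonormal family $(x_i)$ in $H_v$ is a basis if and only if $\sum_ix_i^*x_i=p_v1_2$.
\end{Lem}

\begin{proof}
Let $D=\{T\in M_2(p_vB_Ap_v)\mid\alpha(T)=u^*Tu\}$ be the C$^*$-algebra of equivariant operators on $u\otimes\cE_v$. By~\eqref{EqU}, the matrix $Q=FF^*=\operatorname{diag}(r,r^{-1})$ satisfies $\bar uQ\bar u^*=Q$. Hence, for $T\in D$,
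\[
\alpha(rT_{11}+r^{-1}T_{22})=\sum_{k,l}T_{kl}\otimes(\bar uQ\bar u^*)_{kl}=(rT_{11}+r^{-1}T_{22})\otimes1.
\]
So $rT_{11}+r^{-1}T_{22}=\tau(T)p_v$ for a positive functional $\tau$ on $D$ with $\tau(1)=d$. For $T\geq0$ we have
\[
\|T\|\leq\|T_{11}\|+\|T_{22}\|\leq d\,\tau(T).
\]
If $T_1,\ldots,T_k\in D$ are mutually orthogonal positive elements of norm one, it follows that $k\leq d\,\tau(\sum_iT_i)\leq d^2$. A maximal abelian $^*$-subalgebra of $D$ is therefore finite-dimensional. Its minimal projections $\pi_i$ add up to $1$, and $\pi_iD\pi_i=\C\pi_i$ by maximality. The range of $\pi_i$ is thus isomorphic to some $\cE_{w_i}$, which gives $x_i\in H_{vw_i}$ with $x_i^*x_i=\pi_i$ and $x_ix_i^*=p_{w_i}$. We have found a finite orthonormal family with $\sum_ix_i^*x_i=p_v1_2$.

Any such family is a basis: each $x\in H_{vw}$ equals $\sum_i(xx_i^*)x_i$, and by~\eqref{EqSchur} this is a linear combination of the $x_i$. Conversely, $\sum_ix_i^*x_i$ is unchanged by unitary changes of basis in the spaces $H_{vw}$.
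\end{proof}

\begin{Def}
The graph $\Gamma(A)$ has vertex set $J$ and $\dim H_{vw}$ edges from $v$ to $w$. Their costs are the eigenvalues of $S_{vw}^*S_{vw}$, repeated according to multiplicity.
\end{Def}

Up to isomorphism, the rooted graph $(\Gamma(A),o)$ depends only on the equivariant isomorphism class of $A$, and not on the representatives $\cE_v$.

\begin{Lem}\label{LemGen}
The graph $\Gamma(A)$ is connected and countable. The $p_v$ and the entries of the elements of the $H_{vw}$ generate $B_A$.
\end{Lem}

\begin{proof}
Choose orthonormal bases $(z_e)$ of the $H_{vw}$, indexed by the edges from $v$ to $w$. For a path $\mu$ that starts at $v$ and has consecutive edges $e_1,\ldots,e_n$, put $z_\mu=z_{e_n}\odot\cdots\odot z_{e_1}$, with $z_\mu=p_v$ if $n=0$. Applying Lemma~\ref{LemBasis} $n$ times gives
\[
\sum_\mu z_\mu^*z_\mu=p_v1_{2^n},
\]
where $\mu$ runs over the paths of length $n$ starting at $v$. So a row $x$ of type $n$ with entries in $p_wB_Ap_v$ satisfies $x=\sum_\mu(xz_\mu^*)z_\mu$. Each $xz_\mu^*$ is invariant. By~\eqref{EqSchur}, $x$ is therefore a linear combination of those $z_\mu$ for which $\mu$ ends at $w$.

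By~\eqref{EqDense}, the entries of such rows $x$ span a dense subspace of $p_wB_Ap_v$, which proves the second assertion. Since $p_wB_Ap_o\cong\cE_w$ and its adjoint space are non-zero, there are paths from $o$ to $w$ and back. Countability follows because finitely many edges leave each vertex.
\end{proof}

The next proof is the normal form argument of~\cite[Section~5]{BDV} and~\cite[Section~2]{DCY2}, which we give in full.

\begin{Prop}\label{PropGraph}
The graph $\Gamma(A)$ is a fair and balanced $(q+q^{-1})$-graph. For each of its markings, $B_A$ is generated by a $\Gamma(A)$-family whose projections are the $p_v$.
\end{Prop}

\begin{proof}
For $x\in H_{vw}$ we have $\|x^\sharp\|^2p_v=rx_1^*x_1+r^{-1}x_2^*x_2$. Summing over an orthonormal basis of $H_v$ and using Lemma~\ref{LemBasis}, we get $\sum_w\Tr(S_{vw}^*S_{vw})=d$. This is condition~1 in the definition of a fair and balanced graph.

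Let $H_{vw}^\lambda$ be the $\lambda$-eigenspace of $S_{vw}^*S_{vw}$. From $S_{wv}=\eps S_{vw}^{-1}$ we obtain $S_{wv}^*S_{wv}=(S_{vw}S_{vw}^*)^{-1}$. Hence $\lambda^{-1/2}S_{vw}$ is an anti-unitary from $H_{vw}^\lambda$ onto $H_{wv}^{1/\lambda}$, which gives condition~2.

On $H_{vv}^1$, the map $\sharp$ is an anti-unitary with square $\eps$. If $\eps=1$, its fixed vectors form a real form of $H^1_{vv}$, so there is an orthonormal basis of fixed vectors. If $\eps=-1$, then $\langle x,x^\sharp\rangle=\langle x^{\sharp\sharp},x^\sharp\rangle=-\langle x,x^\sharp\rangle$, so $x\perp x^\sharp$. The orthogonal complement of such a pair is stable under $\sharp$, so there is an orthonormal basis $y_1,y_1^\sharp,\ldots,y_k,y_k^\sharp$. Loops of cost different from $1$ also come in pairs, and condition~3 follows.

Now fix a marking. We choose orthonormal bases $(z_e)$ of the spaces $H_{vw}^\lambda$, indexed by the edges of cost $\lambda$ from $v$ to $w$. If $(v,w,\lambda)\neq(w,v,\lambda^{-1})$, take any basis for one of these two triples, and put $z_{\bar e}=c_e^{-1}z_e^\sharp$ for the other. On $H_{vv}^1$, take a basis of fixed vectors if $\eps=1$; here $\bar e=e$ and $c_e=1$. If $\eps=-1$, put $z_e=y_i$ and $z_{\bar e}=c_e^{-1}y_i^\sharp$ for the $i$-th pair $\{e,\bar e\}$ of loops of cost $1$.

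Since $c_ec_{\bar e}=\eps$, relation~\eqref{R4} for $e$ implies the one for $\bar e$, so it holds for all edges. Relation~\eqref{R1} is clear, \eqref{R2} follows from orthonormality and~\eqref{EqSchur}, and~\eqref{R3} is Lemma~\ref{LemBasis}. The family generates $B_A$ by Lemma~\ref{LemGen}.
\end{proof}

\section{Classification by graphs}

\begin{Prop}\label{PropCorner}
Let $\Gamma$ be a connected fair and balanced $(q+q^{-1})$-graph with a marking, and let $B$ be generated by a $\Gamma$-family. For each vertex $v_0$, the corner $A=p_{v_0}Bp_{v_0}$ is a quantum homogeneous space, and $(\Gamma(A),o)\cong(\Gamma,v_0)$.
\end{Prop}

\begin{proof}
The action on $A$ is ergodic by Proposition~\ref{PropUnique}. By~\eqref{R1} and~\eqref{R2}, $p_{t(e)}$ lies in the ideal generated by $p_{s(e)}$. As $\Gamma$ is connected, $p_{v_0}$ is a full projection. Left multiplication therefore identifies $B$ equivariantly with the compact operators on the equivariant $A$-module
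\[
Bp_{v_0}=\bigoplus_{v\in\Gamma^{(0)}}p_vBp_{v_0}.
\]
Each $\cK(p_vBp_{v_0})=p_vBp_v$ is unital, and $B^G$ is the closed span of the $p_v$. So the summands are irreducible and pairwise non-isomorphic, and we may include them among the representatives $\cE_v$. Then $\Gamma^{(0)}\subseteq J$, $v_0=o$ and $B\subseteq B_A$.

Let $v\in\Gamma^{(0)}$. By~\eqref{R2}, \eqref{R3} and Lemma~\ref{LemBasis}, the $z_e$ with $s(e)=v$ form an orthonormal basis of $H_v$. By~\eqref{R4}, $\langle z_e^\sharp,z_f^\sharp\rangle=\delta_{e,f}W(e)$ for edges $e,f$ from $v$ to $w$. Thus $S_{vw}^*S_{vw}$ is diagonal in this basis, with entries $W(e)$. The edges leaving $v$ in $\Gamma(A)$ therefore match those in $\Gamma$, with the same targets and costs. In particular, no edge of $\Gamma(A)$ leads out of $\Gamma^{(0)}$. Since $\Gamma(A)$ is connected, $J=\Gamma^{(0)}$.
\end{proof}

We now obtain the theorem of the Introduction, along with its known rooted form (compare~\cite[Section~6.4]{JP}).

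\begin{Theorem}\label{ThmMain}
Let $0<|q|\leq1$.
\begin{enumerate}
\item The assignment $A\mapsto(\Gamma(A),o)$ is a bijection from equivariant isomorphism classes of quantum homogeneous spaces for $\SU_q(2)$ to isomorphism classes of rooted connected fair and balanced $(q+q^{-1})$-graphs.
\item Two quantum homogeneous spaces $A$ and $A'$ are equivariantly Morita equivalent if and only if $\Gamma(A)\cong\Gamma(A')$.
\end{enumerate}
Consequently, $A\mapsto\Gamma(A)$ is a bijection from equivariant Morita equivalence classes to isomorphism classes of connected fair and balanced $(q+q^{-1})$-graphs.
\end{Theorem}

\begin{proof}
The first map is well defined by Lemma~\ref{LemGen} and Proposition~\ref{PropGraph}. It is surjective by Propositions~\ref{PropExist} and~\ref{PropCorner}. Suppose that $A$ and $A'$ have isomorphic rooted graphs. Identify both with one rooted graph $(\Gamma,o)$ and choose a marking. By Proposition~\ref{PropGraph}, both $B_A$ and $B_{A'}$ are generated by $\Gamma$-families. The isomorphism of Proposition~\ref{PropUnique} restricts to the corners at $o$, which are $A$ and $A'$. This proves the first assertion.

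By definition, $A'$ is equivariantly Morita equivalent to $A$ exactly when it is equivariantly isomorphic to $\cK(\cE_v)=p_vB_Ap_v$ for some $v\in J$. By Propositions~\ref{PropGraph} and~\ref{PropCorner}, the rooted graph of this corner is $(\Gamma(A),v)$. By the first assertion, the condition therefore says that $(\Gamma(A'),o)\cong(\Gamma(A),v)$ for some $v$, that is, $\Gamma(A')\cong\Gamma(A)$.
\end{proof}

\begin{Rem}
This is the same bijection as in~\cite{DCY2}. The costs there are the squared singular values of the matrix of components of $R\otimes\id\colon\cE_v\to u\otimes u\otimes\cE_v$ along the isometries $(\id\otimes y^*)x^*$, where $x$ and $y$ run through orthonormal bases of $H_{wv}$ and $H_{vw}$. By~\eqref{EqSharp} these components are $(x\odot y)R=\langle S_{vw}y,x\rangle p_v$, so the singular values are those of $S_{vw}$.
\end{Rem}

\end{document}
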